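# Approximating the Crossing Number of All Graphs with Bounded Pathwidth

Claude

*Autonomous unpublished manuscript*

**Abstract.** Crossing minimization is NP-hard on graphs of bounded pathwidth. Constant-factor approximations are known for pathwidth 3 and for edge-maximal graphs of any fixed pathwidth. Biedl, Chimani, Derka and Mutzel asked whether maximality can be dropped.

We show that it can, in quasi-polynomial time. For every $w$ there are a constant $c_w$ and a deterministic algorithm that draws any $n$-vertex graph $G$ of pathwidth at most $w$ with at most $c_w\,\mathrm{cr}(G)$ crossings, in time $2^{O(\log^7 n)}$. The ratio does not depend on the maximum degree. For bounded degree, we obtain a constant ratio in polynomial time.

## 1 Introduction

The crossing number $\mathrm{cr}(G)$ is the least number of edge crossings in a drawing of $G$ in the plane. It is APX-hard [4]. The best published ratio for general graphs, due to Chuzhoy and Tan [6], is $2^{O(\log^{7/8}n\log\log n)}\cdot\mathrm{poly}(\Delta)$, where $\Delta$ is the maximum degree. The constant ratios for near-planar graphs [5] and for graphs embedded in surfaces [8] require bounded degree. Exact algorithms exist when the crossing number [7] or the vertex cover number [10] is bounded.

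Biedl, Chimani, Derka and Mutzel [1] brought path decompositions to the problem. They gave an exact algorithm for maximal graphs of pathwidth 3, a 2-approximation for all graphs of pathwidth 3, and a $4w^3$-approximation for maximal graphs of pathwidth $w$. Their lower bounds come from large bicliques that maximality or small width provides. They asked whether arbitrary graphs of pathwidth $w$ can be approximated as well. Hliněný and Khazaliya [9] have since shown that the exact problem is NP-hard for simple graphs of pathwidth 13. We know of no earlier constant-factor approximation for all graphs of pathwidth $w$, for any $w\ge4$.

**Contribution.** For every fixed $w$ and every graph $G$ of pathwidth at most $w$, we show:

- $G$ has a drawing with $O(\mathrm{cr}(G))$ crossings in which a whole spanning tree is uncrossed. For bounded degree, such a drawing can be found in polynomial time (Section 4).
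- For arbitrary degrees, such a drawing can be found in time $2^{O(\log^7 n)}$ (Section 5).

The second statement is the main result. It answers the question of [1] up to the running time: we do not obtain polynomial time for unbounded degree. Our constants grow very quickly with $w$.

The algorithm is a short dynamic program (Section 3). The work lies in transforming an unknown optimal drawing into one that the program can find. The obstacle is high degree. Already in $K_{2,n}$, an optimal drawing can list the edges at a vertex in an order unrelated to the path decomposition. Repairing this requires reordering at several vertices at once, and a constant loss per bag is unaffordable. We organize the repair in $2w+2$ rounds, each losing a constant factor.

Several ingredients build on earlier ideas. The ranks in Lemma 3 come from Lee and Sidiropoulos [11], who used them to control distances. We use them to control pairs of cuts. Tracking crossing parities while contracting edges goes back to work on the Hanani–Tutte theorem, see [12]. Charging crossings to random low-congestion paths is central in [6]. Lemma 7 is a rounded relative of the typical sequences of Bodlaender and Kloks [3].

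## 2 Preliminaries

Throughout, $G$ is a simple graph with $n$ vertices, $m$ edges and pathwidth at most $w$. Thus there is a sequence of bags of at most $w+1$ vertices such that every edge lies in a bag and every vertex occurs in consecutive bags. For fixed $w$, it can be found in linear time [2, 3]. Drawings of the 2-connected components can be glued without new crossings, so we assume that $G$ is 2-connected.

The letter $c$ denotes a computable constant that depends only on $w$, or on the parameter $K$ of the statement at hand. It may change between occurrences. Sums of sets are symmetric differences.

The *rotation* at a vertex is the cyclic order of its edges. Given a drawing and edge sets $C,C'$, let $\chi(C,C')$ be the number of crossings of $g$ with $h$, summed modulo 2 over all $g\in C$ and $h\in C'$ with $g\ne h$.

**Observation 1.** *If $C$ and $C'$ are cycles, then $\chi(C,C')$ depends only on the rotations of $C\cup C'$.*

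*Proof.* Orient all edges, and shift $C'$ slightly to the left of its edges. The two closed curves cross an even number of times. The crossings outside small disks around the vertices are those counted by $\chi$. The parity of the others is determined by the rotations. ∎

**Timed graphs.** In a *timed graph*, every node $x$ has a closed real interval $J(x)$, and every edge has a *time* that lies in the intervals of both its endpoints. The *ply* is the largest number of intervals that share a point. The interval of a connected subgraph is the union of the intervals of its nodes.

Give the edges of $G$ the times $1,\dots,m$, in the order of bags containing them. Let $J(v)$ be the smallest interval containing the times of the edges at $v$. Then $G$ has ply at most $w+1$.

A *threshold* is one of the numbers $\frac12,\frac32,\dots,m+\frac12$. In a sequence of timed objects, a *$t$-alternation* is a consecutive pair whose times lie on different sides of the threshold $t$.

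**Tours.** Let $T$ be a spanning tree of $G$, and call the other edges *chords*. Obtain $\hat T$ from $T$ by attaching a new leaf for each end of each chord. The leaf and its edge receive the time of the chord.

Any choice of rotations for $G$ embeds $\hat T$ in the plane. Walking around it lists every *dart* $(v,e)$, where $v$ is an endpoint of the edge $e$, exactly once. We call this cyclic sequence a *tour*. Equivalently, a tour is a closed walk that uses every dart once, where $(v,e)$ moves from $v$ along $e$ if $e\in T$ and stays at $v$ otherwise.

Two chords *cross* if their darts interleave. The *cost* of a tour is its number of crossing pairs. Routing the chords in the disk outside $\hat T$ gives a drawing with the same rotations and that many crossings, none of them on $T$. The *width* of a tour is its largest number of $t$-alternations over all thresholds $t$.

## 3 Exact Algorithm for Tours of Small Width

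**Lemma 2.** *Given $M\ge1$, one can find in time $m^{O(M^2)}$ a tour that costs no more than any tour of width at most $M$, for any spanning tree, provided such a tour exists.*

*Proof.* Cut the tour open at any place. The darts of the first $i$ edges form at most $M+1$ runs, each of which is a walk. A state for $i$ records:

- the ordered list of runs, with the first and last vertex of each;
- for every two runs, the number of chords with a dart in both;
- the number of tree edges so far.

To process the next edge, declare it a tree edge or a chord, and insert its two darts into the list as new runs. A new chord pays for the earlier chords with exactly one dart between its own two. This number can be read from the state. Then concatenate any consecutive runs whose end and start vertices agree.

Accept if the result is one closed walk with $n-1$ tree edges. These edges connect all vertices, so they form a spanning tree. There are $m^{O(M^2)}$ states and transitions, and we take a cheapest accepting sequence. ∎

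## 4 Approximation Algorithm for Graphs of Bounded Degree

We first show that some tour is nearly optimal. This part does not use a degree bound.

### 4.1 A random spanning tree

Let $F$ be a spanning tree of a multigraph $H$. For an edge $x$, let $P_x$ be the path in $F$ between its endpoints. For an edge $g$, put
$$S_g=\{x: g\in P_x\},\qquad \bar S_g=S_g+\{g\}.$$
Thus $\bar S_g$ consists of the non-tree edges whose fundamental cycle contains $g$.

For edge sets $S,S'$, let $S\wedge S'$ be the set of pairs $\{x,y\}$ for which $[x\in S][y\in S']+[y\in S][x\in S']$ is odd. This operation is bilinear, and $S\wedge S=\emptyset$.

**Lemma 3.** *Let $H$ be a connected timed multigraph of ply at most $K$, with edge weights $\lambda(g)\in[\eta,1]$, where $\eta>0$. Then $H$ can be contracted to one node in steps of the following kind. Step $i$ takes a current node $v_i$, with set $D_i$ of incident non-loop edges, and contracts the set $B_i\subseteq D_i$ of all edges to one neighbor. The nodes are taken in the order of the right endpoints of their intervals. Moreover:*

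*(a) $\lambda(D_i)\le c_1\lambda(B_i)$, where $c_1$ depends only on $K$.*

*(b) Choose $g_i\in B_i$ independently, with $\Pr[g_i=g]\le4\lambda(g)/\lambda(B_i)$, and let $F$ be the spanning tree formed by the $g_i$. For all edges $g\ne h$, the expected sizes of $S_g$, $S_g\wedge S_h$ and $\bar S_g\wedge\bar S_h$ are bounded in terms of $K$ and $\eta$.*

*Proof.* When $v_i$ is merged into a neighbor, the neighbor keeps its interval. Inductively, adjacent nodes have intersecting intervals. So the intervals of all neighbors of $v_i$ contain the right endpoint of $J(v_i)$, which we call the current time. A *bundle* is the set of all edges between two current nodes. There are fewer than $K$ bundles at $v_i$.

Put $N=\binom K2$, $\tau=8K$ and $\Lambda=\tau^{K+1}$. Every bundle has a *rank* $r$, initially 0. Its *price* is $10\Lambda^{N-r}$, and its *budget* is its price times its weight.

Sort the bundles at $v_i$ by decreasing budget. Take the longest initial segment in which each budget is at least $1/\tau$ times the previous one. Let $B_i$ be a bundle of largest rank in this segment, and raise the other ranks in the segment by one. Bundles that merge receive the larger of their ranks.

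We claim that for $1\le r\le N+1$, at most $N+1-r$ bundles have rank at least $r$. A bundle of positive rank joins two nodes whose intervals contain the current time. This gives the claim for $r=1$. The number of bundles of rank at least $r+1$ can grow only in a step that raises some rank from $r$. In such a step $B_i$ has rank at least $r$ and disappears, which leaves at most $N-r$ candidates. The claim follows, and so all prices are at least 10.

Every bundle at $v_i$ has budget at most $\tau^K$ times that of $B_i$. This gives (a) with $c_1=10K\tau^K\Lambda^N$. After the ranks are raised, every other bundle at $v_i$ has at most $1/\tau$ times the budget of $B_i$. Together they have at most one eighth of it.

Let $\varphi_i(g)$ be $\lambda(g)$ times the price of the bundle of $g$ after step $i$, or just $\lambda(g)$ if $g$ is then a loop. Put $\Sigma_i=\sum_{g\in D_i}\varphi_i(g)$ and $q_g=\Pr[g_i=g]$. Then
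$$\varphi_i(g)+q_g\Sigma_i\le\varphi_{i-1}(g).\tag{1}$$
For $g\notin B_i$ this holds because prices never rise. If $g\in B_i$ and $B_i$ has price $p$, then $\Sigma_i\le(1+p/8)\lambda(B_i)$. The left side of (1) is therefore at most $(5+p/2)\lambda(g)\le p\lambda(g)$.

Give a pair $\{x,y\}$ the weight $\lambda(x)\lambda(y)$. We claim that, conditioned on $g_1,\dots,g_i$, any two other edges $g\ne h$ satisfy
$$\mathbb E\,\lambda(\bar S_g)\le\varphi_i(g),\qquad \mathbb E\,\lambda(\bar S_g\wedge\bar S_h)\le\varphi_i(g)\varphi_i(h).$$
After the last step this holds because $\bar S_g=\{g\}$. We proceed backwards. Every cycle meets the cut $D_i$ evenly, so
$$\bar S_{g_i}=\sum_{g'\in D_i\setminus\{g_i\}}\bar S_{g'}.$$
With (1), this gives the first inequality for $i-1$.

For the second, suppose that $g_i=g$ and expand $\bar S_g$. The term $\bar S_h\wedge\bar S_h$ vanishes if it occurs, so the expectation is at most $\Sigma_i\varphi_i(h)$. The case $g_i=h$ is symmetric. Averaging over $g_i$ gives at most
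$$\varphi_i(g)\varphi_i(h)+q_g\Sigma_i\varphi_i(h)+q_h\Sigma_i\varphi_i(g)\le\varphi_{i-1}(g)\varphi_{i-1}(h).$$
Finally, $\varphi_0\le10\Lambda^N$ and all weights are at least $\eta$. The bounds for $S_g=\bar S_g+\{g\}$ follow by bilinearity. ∎

### 4.2 From drawings to tours

**Lemma 4.** *$G$ has a tour of cost at most $w^{O(w^3)}\mathrm{cr}(G)$.*

*Proof.* Take an optimal drawing. Apply Lemma 3 to $G$ with unit weights and uniform choices, and let $T$ be the resulting tree. Consider the tour for $T$ with the rotations of the optimal drawing.

Let $C_e$ be the fundamental cycle of a chord $e$. In the drawing given by the tour, two chords $e,f$ cross exactly if $\chi(C_e,C_f)=1$. By Observation 1, we may evaluate this in the optimal drawing instead. Hence the set of crossing pairs of the tour is $\sum\bar S_g\wedge\bar S_h$, summed over the crossings $\{g,h\}$ of the optimal drawing. Its expected size is at most $(10\Lambda^N)^2\,\mathrm{cr}(G)$. ∎

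Every $t$-alternation of a tour occurs in the rotation of a vertex whose interval contains $t$. So every tour has width at most $(w+1)\Delta$, and Lemmas 2 and 4 give the following.

**Theorem 5.** *A graph $G$ of pathwidth $w$ and maximum degree $\Delta$ can be drawn with at most $w^{O(w^3)}\mathrm{cr}(G)$ crossings, in time polynomial in $n$ for fixed $w$ and $\Delta$.*

## 5 Approximation Algorithm for Graphs of Arbitrary Degree

Without a degree bound, the tour of Lemma 4 may have linear width. We will show:

**Lemma 6.** *For every tour of $G$ there is a tour of width at most $c\log^3m$ whose cost is at most $c$ times as large.*

We first sketch the proof. The subtrees hanging at a few nodes are grouped into *items*, which behave like the paths of $K_{2,n}$. Parallel items can be reordered, and the cost of this is governed by a linear arrangement problem, which we treat first. Within an item, the order is copied from the rotations of other nodes. Those nodes are handled in later rounds.

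### 5.1 Reordering items on a line

Consider a set of *items*, whose intervals lie in $(\frac12,m+\frac12)$ and have ply at most $K$. There are at most $2m$ *wires*. Each joins two items with intersecting intervals, or joins an item to one of two extra points $L$ and $R$. For a linear order $\pi$ of the items, with $L$ in front and $R$ behind, let $h_\pi(I)$ be the number of wires that pass strictly over the item $I$.

**Lemma 7.** *For every order $\pi^0$ there is an order $\pi$ such that:*

*(a) $h_\pi(I)\le21\,h_{\pi^0}(I)$ for every item $I$;*

*(b) items joined by a wire have the same relative order in $\pi$ and $\pi^0$;*

*(c) if every item is given any time in its interval, then $\pi$ has at most $c\log^3m$ $t$-alternations for each threshold $t$.*

*Proof.* Halve $(\frac12,m+\frac12)$ repeatedly at thresholds. This gives $d=O(\log m)$ levels of open intervals. Put $\varepsilon=1/d$, and process these intervals level by level, from the top.

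For an interval $Q$, let $A=A_Q$ be the set of items whose intervals lie inside $Q$. Let $X$ consist of $L$, $R$ and the at most $2K$ items whose intervals contain an endpoint of $Q$. Let $B$ be the set of remaining items. No wire joins $A$ to $B$. We change only the interleaving of $A$ with $B$, keeping the orders on $A\cup X$ and on $B\cup X$. This ensures (b).

Between two consecutive elements of $X$, runs of $A$ and of $B$ alternate. Keep the first and last run in place, and treat the others as indivisible. An interleaving of them is a monotone staircase of points $(i,j)$, where $i$ runs of $A$ and $j$ runs of $B$ have been placed.

A run of $B$ placed at position $i$ is passed by some number $q(i)$ of wires with an end in $A$. Define $q'(j)$ symmetrically. No other contribution to $h$ depends on the staircase.

Let $i^*$ minimize $q$ and let $j^*$ minimize $q'$. Replace the part of the staircase between a point with $i=i^*$ and a point with $j=j^*$ by two straight segments meeting at $(i^*,j^*)$. No value of $h$ increases.

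Now consider the part before $(i^*,j^*)$. Call position 0 a *milestone*. The next milestone after $i$ is the first position where $q$ drops below $q(i)/(1+\varepsilon)$, or $i^*$ if that comes first. There are $O(\varepsilon^{-1}\log m)$ milestones. If $\bar\imath$ is the last milestone at or before $i$, then $q(\bar\imath)\le(1+\varepsilon)q(i')$ for all $i'\le i$. Define $\bar\jmath$ in the same way from $q'$.

Replace every point $(i,j)$ by $(\bar\imath,\bar\jmath)$. Each run is now placed at the same or a later step of the old staircase, so its value of $q$ or $q'$ grows by a factor of at most $1+\varepsilon$. Treat the part after $(i^*,j^*)$ symmetrically, from the other end. Afterwards $A$ forms $O(K\log^2m)$ runs.

The items of $A$ are inserted only into those gaps of $B\cup X$ that contained items of $A$ before. Every previously processed set $A_{Q'}$ contains $A$ or is disjoint from it, so its number of runs does not increase.

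To prove (a), fix an item $I$ and a level. At most one step of this level has $I\in A_Q$, and it multiplies $h(I)$ by at most $1+\varepsilon$. Every other step affects only wires with an end in its own set $A_Q$, and these sets of wires are disjoint. So the steps before that step together multiply $h(I)$ by at most $1+\varepsilon$, and so do the steps after it. The total factor is at most $(1+\varepsilon)^{3d}<21$.

For (c), the range before $t$ is covered by at most $d$ of the intervals $Q$ and their endpoints. Apart from $O(Kd)$ items, those with a time before $t$ are the members of the corresponding sets $A_Q$. They form $O(K\log^3m)$ runs. ∎

### 5.2 Rearranging the tour at a few nodes

An *expansion* is a timed plane tree $U$ with the same leaves as $\hat T$ that turns into $\hat T$ when its additional edges are contracted. The edges of $\hat T$ keep their times. An expansion determines rotations for $G$, and hence a tour.

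We call the leaves *ends* and order them by walking around $U$ from a fixed end $\ell$. Two chords $e,f$ cross exactly if $\sum_{a\in e,\,b\in f}[a<b]$ is odd.

For an interval $J$ with integer endpoints, fix a continuous, strictly increasing map of the time axis that is the identity on $J$ and sends every point to within distance less than $\frac14$ of $J$. Applying this map is called *squeezing*.

**Lemma 8.** *Let $U$ be an expansion of ply at most $K$. Let $J$ be an interval with integer endpoints, and let $Z$ be a set of at most $K$ non-leaf nodes whose intervals lie in $J$. Let $W$ be the number of crossings between chords with times in $J$. Then the nodes of $Z$ can be expanded further, with their edges rearranged, so that:*

*(a) Only ends with times in $J$ change their relative order. At most $cW$ pairs of chords change between crossing and not crossing.*

*(b) The rotation of each node of $Z$ has at most $c\log^3m$ $t$-alternations for each $t$. All other old nodes keep their rotations.*

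*(c) Every new node has degree at most 3 or is a copy of an old node outside $Z$. A copy has the squeezed interval of its original. Its rotation is a subsequence of that of the original, with squeezed times and possibly reversed. Each node has at most $c$ copies. The new intervals have ply at most $c$ and lie within distance less than $\frac14$ of $J$.*

The proof occupies the rest of this subsection.

**Sites and blocks.** A component of $U-Z$ is *movable* if it has a single edge to $Z$, does not contain $\ell$, and has its interval in $J$. Only $O(K)$ edges at $Z$ do not lead to movable components, since at most $2K$ components have an interval containing an endpoint of $J$.

Cut the sequence of ends wherever the walk around $U$ traverses one of these $O(K)$ edges. The nonempty parts are the *sites*, and there are two kinds.

- A site may consist of consecutive movable components at one node of $Z$. Each component is a *block*, and its edge to $Z$ is its *stub*.
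- A site may consist of leaves of one other component. Then the subtree that they span is a single block. We attach a stub to its first leaf, just before the chord there.

We will only permute blocks within sites. Call a chord *relevant* if it has an end in a movable block. Relevant chords have times in $J$, and only pairs of relevant chords can change. From now on we ignore all other chords, and all blocks without an end of a relevant chord. A chord is *local* if its ends lie in one site, and *global* otherwise.

**Items.** Define a timed multigraph $H$ whose nodes are the blocks and a *ground* node $\bot$. The interval of $\bot$ contains all others in its interior. Every chord between two different blocks is an edge of weight 1. Every end $a$ of a global chord gives a *ground edge* $\hat a$, of weight $\eta$, from the block of $a$ to $\bot$. The ply of $H$ is $O(K^2)$. We take $c_1$ from Lemma 3 for this ply and set $\eta=1/(2c_1)$.

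The graph $H$ is connected. Otherwise, some movable blocks at one node $x\in Z$ would have all their ends matched among themselves. These are the ends in a union of branches of $\hat T$ at the vertex into which $x$ is contracted, and they do not include $\ell$. That vertex would be a cut vertex of $G$.

Apply Lemma 3 to $H$. In step $i$, call a ground edge in $B_i$ *ineligible* if its chord has only one end in the contracted node $v_i$. That chord lies in $D_i$. So the ineligible edges have total weight at most $\eta\lambda(D_i)\le\lambda(B_i)/2$. Choose $g_i$ among the other edges of $B_i$, with probability proportional to weight.

The chosen chords link the blocks into trees, which we call *items*. Each item has exactly one chosen ground edge, whose chord is the *root* of the item. By eligibility, both ends of the root lie in the item. The intervals of the items have ply $O(K^2)$. A *piece* consists of the blocks of one item in one site.

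Fix a site $\gamma$. The *anchor* of an item is the first end of its root, unless that end lies in $\gamma$, in which case it is the second end. Let $F_\gamma$ be the spanning tree of $H$ formed by the chosen chords and the ground edges at the anchors. Each edge is selected for $F_\gamma$ with at most four times its proportional probability, so Lemma 3(b) applies to every $F_\gamma$.

For an end $a$, write $\mathrm{path}(a)$ for the path in $F_\gamma$ from the block of $a$ to $\bot$. If the chord $e$ of $a$ joins two different blocks, put $x_a=e$ if $e$ is local, and $x_a=\hat a$ if $e$ is global. Then $P_{x_a}$ is the sum of the paths of those ends of $e$ that lie in the site of $a$.

**Strips and wires.** For two sites $\alpha<\beta$, the *strip* $\sigma$ consists of the items whose roots run between $\alpha$ and $\beta$. The other sites are its *third sites*. Let $\pi^0$ order the items of $\sigma$ by the first ends of their roots.

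A chord is *internal* if both its ends lie in one piece. Let $e$ be a non-internal chord, with ends $a,a'$ in items $I,I'$. We call $e$ *straight* for $\sigma$ if $I,I'\in\sigma$ and $e$ is local or runs between $\alpha$ and $\beta$. A straight chord with $I\ne I'$ gives a wire between $I$ and $I'$.

If $e$ is not straight and $I\in\sigma$, then $a$ gives a wire from $I$ to $L$ or $R$. To choose the side, we pick a *target* in a third site:

1. If $a$ lies in a third site, the target is $a$.
2. Otherwise, if $a'$ does, the target is $a'$.
3. Otherwise $I'\notin\sigma$, and the target is an end of the root of $I'$ that lies in a third site.

The wire goes to $R$ if the target lies between $\alpha$ and $\beta$, and to $L$ otherwise. The end $a'$ is treated in the same way.

Apply Lemma 7 to each strip to obtain an order $\pi$. Put $\mathrm{inv}(I,Y)=1$ if the items $I,Y$ belong to the same strip and are ordered differently by $\pi^0$ and $\pi$. Otherwise put $\mathrm{inv}(I,Y)=0$.

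**The new order.** We first define an auxiliary order $<^*$ on the ends of the roots. It keeps the sites in order. The first ends in each strip follow $\pi$, and two roots that share a site do not cross. These conditions determine $<^*$.

In each site $\gamma$, we make every piece consecutive, using two rules.

- *Between pieces.* The piece of $I$ precedes that of $Y$ if, going cyclically forward from $\gamma$ in $<^*$, we meet the anchor of $Y$ before that of $I$.
- *Within a piece.* The blocks and chosen chords of an item form a plane tree, the *item tree*. Join all its stubs to a new vertex $o$ without crossings. Order the piece by the rotation at $o$, starting after the stub of the anchor's block.

For ends $a,b$ in one site, let $\mathrm{swap}(a,b)=1$ if their order changes, and 0 otherwise.

**Claim 9.** *For each site $\gamma$ there is a bilinear form $M_\gamma$ over $\mathbb F_2$ on the edge sets of $H$, independent of the random choices, with the following properties. It is symmetric, has zero diagonal, and is nonzero on at most $5W$ pairs of edges. For all ends $a,b$ in $\gamma$, lying in items $I,Y$,*
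$$\mathrm{swap}(a,b)=M_\gamma(\mathrm{path}(a),\mathrm{path}(b))+\mathrm{inv}(I,Y).$$

*Proof.* Let $p_a,p_b$ be the sets of chords on the two paths. We evaluate $\chi$ in the old tour. If $a$ and $b$ share a block, both sides vanish, so assume that they do not.

Suppose that $I=Y$. Join the stubs of all blocks to a vertex $o$ in their old order. This gives a drawing in which only chords cross, exactly as in the old tour. Consider the two cycles that leave $o$ through the stub of $a$, respectively of $b$, follow the item tree, and return through the anchor's stub. Their value of $\chi$ is $\chi(p_a,p_b)$.

With the new order at $o$, the union of these cycles can be drawn without crossings. Exchanging the stubs of $a$ and $b$ adds exactly one crossing between them. By Observation 1, $\mathrm{swap}(a,b)=\chi(p_a,p_b)$.

Now suppose that $I\ne Y$, with anchors $r,s$ and roots $z,z'$. Expand $\chi(p_a,p_b)$ as a sum of comparisons of ends. Ends in a common block compare in the same way with all ends of the other item, so the intermediate blocks cancel. This leaves
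$$\chi(p_a,p_b)=[a<b]+[a<s]+[r<b]+[r<s].$$
By the rule between pieces, the new value of $[a<b]$ is $[a<s]+[r<b]+[r<^*s]$. Hence
$$\mathrm{swap}(a,b)=\chi(p_a,p_b)+[r<s]+[r<^*s].$$
The sum of the last two terms is:

- 0, if $r$ and $s$ lie in different sites;
- $\chi(z,z')$, if they share a site but $I$ and $Y$ lie in different strips;
- $\mathrm{inv}(I,Y)$, if they are first ends in the same strip;
- $\chi(z,z')+\mathrm{inv}(I,Y)$, if they are second ends in the same strip.

Which case applies depends only on $z$, $z'$ and $\gamma$. Let $M_\gamma$ equal $\chi$ on pairs of chords. On ground edges of two distinct global chords $z,z'$, let it equal $\chi(z,z')$ in the second and fourth case. Let it be zero on all other pairs. ∎

**Counting the changed pairs.** A pair $\{e,f\}$ changes exactly if $\sum\mathrm{swap}(a,b)$ is odd, summed over the ends $a\in e$ and $b\in f$ that share a site. By Claim 9, the $M_\gamma$-terms are then odd for some site, or the inv-terms are odd for some strip.

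The $M_\gamma$-terms vanish unless both chords join different blocks and have ends $a,b$ in $\gamma$. In that case they sum to $M_\gamma(P_{x_a},P_{x_b})$. If this is 1, then $\{x_a,x_b\}\in S_g\wedge S_h$ for some $g,h$ with $M_\gamma(g,h)=1$. By Lemma 3(b), the expected number of such pairs, over all sites, is at most $cW$.

For the inv-terms, let $\mu(Y)$ be the number of ends of non-internal chords in the item $Y$. For an order $\pi$ of a strip $\sigma$, put
$$\mathrm{val}(\pi)=\sum_{Y\in\sigma}\mu(Y)\,h_\pi(Y).$$

**Claim 10.** *The inv-terms of a strip are odd for at most $\mathrm{val}(\pi^0)+\mathrm{val}(\pi)\le22\,\mathrm{val}(\pi^0)$ pairs of chords.*

*Proof.* The terms cancel if one of the chords is internal. Let $e,f$ be non-internal. Suppose that in neither order does a wire of one pass over an item containing an end of the other. We show that their terms sum to zero.

If $e$ is not straight, each of its ends in an item $I\in\sigma$ has a wire to $L$ or $R$. Any other item $Y\in\sigma$ containing an end of $f$ lies on the opposite side of $I$ in both orders. Thus $\mathrm{inv}(I,Y)=0$, and all terms vanish. The same holds if $f$ is not straight.

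So let both chords be straight, with items $I,I'$ and $Y,Y'$. We have $\mathrm{inv}(I,Y)=\mathrm{inv}(I',Y)$. If $Y\in\{I,I'\}$, this follows from Lemma 7(b). Otherwise it holds because $Y$ is never between $I$ and $I'$. The same identity holds for $Y'$, and with the roles of $e$ and $f$ exchanged. Hence all terms are equal. Their number is even: either one chord is local, or each has one end in $\alpha$ and one in $\beta$.

The final inequality is Lemma 7(a). ∎

**Claim 11.** *The expected sum of $\mathrm{val}(\pi^0)$ over all strips is at most $cW$.*

*Proof.* Use the tree $F_\gamma$ of the last site, so that all anchors are first ends. A unit of $\mathrm{val}(\pi^0)$ consists of a wire, an item $Y$ that it passes over, and an end $b$ in $Y$ of a non-internal chord. Let $z$ be the root of $Y$, and let $\hat z$ be the ground edge at its anchor. Then $x_b\in S_{\hat z}$.

Let the wire come from the end $a\in I$ of a chord $e$, whose other end is $a'\in I'$. We build a route of chords. It starts at the anchor of $I$ and follows $\mathrm{path}(a)$ backwards to $a$. If the wire ends at $I'$, the route continues along $e$ and $\mathrm{path}(a')$ to the anchor of $I'$. Otherwise it continues to the target, using as much of $e$, $\mathrm{path}(a')$ and the root of $I'$ as is needed.

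By the definition of $\pi^0$ and the choice of sides, the route starts and finishes on different sides of $z$. Apart from possibly the target $a'$, it visits only blocks outside $Y$, and each such block lies on one side of $z$. Hence some chord $g$ of the route crosses $z$.

If $g=e$, charge the unit to the element $x_b$ of $S_{\hat z}$.

Otherwise there is an $x\in\{x_a,x_{a'}\}$ such that $P_x$ avoids $Y$ and contains an edge $g'$ that is $g$ or a ground edge of $g$. To see that $P_x$ avoids $Y$, note that it can meet $I'$ only if $e$ is local or the route uses $\mathrm{path}(a')$. In these cases the wire ends at $I'$ or $I'\notin\sigma$, so $I'\ne Y$. Thus $x\in S_{g'}\setminus S_{\hat z}$, and we charge the unit to the element $\{x,x_b\}$ of $S_{g'}\wedge S_{\hat z}$.

For a given crossing $\{g,z\}$, each element is charged $O(1)$ times. Sum Lemma 3(b) over the at most $W$ crossings and their ground edges. ∎

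The expected number of changed pairs is therefore at most $cW$. We fix an outcome that achieves this bound, which proves Lemma 8(a).

**The expansion.** Consider a piece in a site at a node $x\in Z$. Take a mirrored, squeezed copy of its item tree. Prune it to the subtree that connects the stubs of the piece with the stub of the anchor's block. Detach the blocks of the piece from $x$, and attach them to the copy by their stubs. These stubs have times in $J$, so squeezing does not affect them.

Join the copy of the anchor's stub to $x$ through a new node of degree 2. This node receives the squeezed interval of the item. Its edge to $x$ receives the time of one of the stubs of the piece. Arrange these edges at $x$ by the rule between pieces.

The result is an expansion with the new order of ends. Copies of leaves have degree at most 3. Since there are $O(K)$ sites, and each old node lies in $O(K)$ blocks, (c) holds.

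The node $x$ now has $O(K)$ old edges, and one edge per piece whose time lies in the interval of its item. Within a site, the pieces of a strip are consecutive and follow $\pi$ or its reverse. There are $O(K^2)$ strips, so (b) follows from Lemma 7(c). This completes the proof of Lemma 8. ∎

### 5.3 Rearranging the whole tour

Lemma 8 fixes the nodes of $Z$ but creates copies of other nodes. We choose a processing order in which no vertex is copied too often.

**Observation 12.** *The vertices of $G$ can be colored with $2w+2$ ordered colors so that intervals of the same color are disjoint, and every interval meets at most three intervals of each earlier color.*

*Proof.* Cover the union of the intervals greedily from left to right. Among the intervals containing the right endpoint $r_j$ of the last chosen interval $J_j$, choose one that reaches furthest to the right. If none reaches beyond $r_j$, start a new chain in the same way at the next covered point.

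Within a chain, $J_{j+2}$ lies strictly to the right of $r_j$. So we can color the chain alternately with two new colors.

Consider any interval within the union of a chain, and let $r_j$ be the first chosen right endpoint at or after its left end. By the greedy choice, the interval does not extend beyond $J_{j+1}$. It can therefore meet only $J_j$, $J_{j+1}$ and $J_{j+2}$.

Removing the chosen intervals lowers the ply. Repeat at most $w+1$ times. ∎

*Proof of Lemma 6.* Call a node *settled* if its rotation has at most $c\log^3m$ $t$-alternations for each $t$. We process the colors in order and maintain an expansion with these invariants:

- Every node is settled, or is *owned* by a vertex $v$ of an unprocessed color and has its interval in $J(v)$.
- The ply, and the number of nodes owned by each vertex, are bounded in terms of $w$.

Initially the expansion is $\hat T$, and every vertex owns itself.

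In the round for a color, apply Lemma 8 to the current expansion once for every vertex $v$ of that color. Take $J=J(v)$, and let $Z$ be the set of nodes owned by $v$. These intervals are disjoint, so the applications modify different nodes and reorder disjoint sets of ends. We perform them simultaneously. Every crossing is counted by at most one of the numbers $W$, so the cost grows by a constant factor.

The nodes of $Z$ become settled, and so do the new nodes of degree at most 3. Consider a copy made for $v$. If a threshold $t$ lies in $J(v)$, squeezing moves no time across $t$. If $t$ lies outside $J(v)$, all squeezed times are on one side of it. Hence a copy of a settled node is settled.

Suppose instead that the original is owned by $u$. If $J(u)$ is disjoint from $J(v)$, the copy has no alternations and is settled. Otherwise $u$ has a later color, and we let $u$ own the copy. Its interval still lies in $J(u)$, because $J(u)$ meets $J(v)$ and both have integer endpoints.

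By Observation 12, at most three vertices $v$ in this round give copies to $u$. The new intervals for different $v$ lie in disjoint ranges. So the invariants are maintained, with larger constants.

After $2w+2$ rounds, all nodes are settled and the cost has grown by a factor that depends only on $w$. Walk around the final expansion and list its edges. Every $t$-alternation occurs at one of the at most $c$ nodes whose intervals contain $t$. The tour is a subsequence of this list, so its width is at most $c\log^3m$. ∎

**Theorem 13.** *For every $w$ there are a constant $c_w$ and a deterministic algorithm that, given an $n$-vertex graph $G$ of pathwidth at most $w$, computes a drawing with at most $c_w\,\mathrm{cr}(G)$ crossings in time $2^{O(\log^7n)}$. The constant in the exponent depends only on $w$. In each connected component, the drawing leaves a spanning tree uncrossed.*

*Proof.* Treat each 2-connected component separately. By Lemmas 4 and 6, it has a tour of width at most $M=c\log^3m$ whose cost is at most $c_w$ times its crossing number. Lemma 2 finds a tour that is at least as cheap. Since $m\le wn$, this takes time $m^{O(M^2)}=2^{O(\log^7n)}$. Draw the tours and glue the drawings at the cut vertices. ∎

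## 6 Conclusions and Open Questions

Bounded pathwidth alone suffices for a constant-factor approximation of the crossing number in quasi-polynomial time. In particular, for fixed $w$ the problem cannot be NP-hard to approximate within every constant, unless all of NP can be solved in quasi-polynomial time. Some questions remain.

- Can the running time be made polynomial for unbounded degree? Our program stores polylogarithmically many counters.
- How small can the ratio be? We have made no attempt to optimize it, and we do not know whether it must grow with $w$.
- Does Theorem 13 extend to bounded treewidth? Both the ranks of Lemma 3 and the coloring of Observation 12 use the linear order of the bags.
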